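\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand\labelenumi{\theenumi)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Lipschitz connectivity and the homology of integral currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

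\begin{abstract}
We prove that the homology of integral currents with compact support, singular Lipschitz homology and singular homology agree in degrees at most $n$ on every locally Lipschitz $n$-connected metric space. Neither contractions of neighbourhoods nor a bound on the dimension are required, and the range of degrees is optimal. The proof shows that complete Lipschitz $n$-connected spaces satisfy Euclidean isoperimetric inequalities, and coning inequalities up to a power of a logarithm. A compact example shows that this power is optimal from dimension two on. This answers two questions of Basso, Wenger and Young.
\end{abstract}

\maketitle

\section{Introduction and results}

Riedweg and Sch\"appi \cite{RS} proved that the homology $H^{IC}_*$ of compactly supported integral currents, singular Lipschitz homology $H^L_*$ and singular homology $H_*$ agree on complete metric spaces with locally strong Lipschitz contractions. Mitsuishi \cite{Mi} extended this to all locally Lipschitz contractible spaces. In both results a small cycle is filled by pushing it along a contraction.

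Here we ask only that small Lipschitz spheres can be filled. Since a current can have arbitrarily complicated topology, it is not clear that this provides any filling of it. Basso, Wenger and Young \cite{BWY} constructed fillings when the space also has finite Nagata dimension. We remove the assumption on the dimension and determine what this costs.

We write $I=[0,1]$, and $B_r(K)$ for the open $r$-neighbourhood of $K$.

\begin{de}
Let $n\ge0$, $\lambda\ge1$ and $0<\delta\le\infty$. A metric space $X$ is \emph{$(n,\lambda,\delta)$-connected near $K\subset X$} if, for $0\le m\le n$ and $L\le\delta$, every $L$-Lipschitz map $\partial I^{m+1}\to B_\delta(K)$ extends to a $\lambda L$-Lipschitz map $I^{m+1}\to X$.

We call $X$ \emph{Lipschitz $n$-connected} if this holds for $K=X$, $\delta=\infty$ and some $\lambda$. It is \emph{Lipschitz $n$-connected at $x$} if this holds for $K=\{x\}$ and some $\lambda,\delta$. It is \emph{Lipschitz contractible at $x$} if every neighbourhood $U$ of $x$ contains a neighbourhood of $x$ whose inclusion in $U$ is Lipschitz homotopic to a constant map.
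\end{de}

\begin{rem}
A space with locally strong Lipschitz contractions is Lipschitz $n$-connected at every point for every $n$, because the image of a given sphere can be contracted. If $X$ is Lipschitz $n$-connected at every point of a compact set $K$, then by a finite covering argument it is $(n,\lambda,\delta)$-connected near $K$ for some $\lambda,\delta$.
\end{rem}

The group of integral $k$-currents in $X$ is $\bI_k(X)$, and $\bI^c_k(X)$ is the subgroup of those with compact support. Mass is denoted by $\M$, and $\Fill(T)$ is the infimum of $\M(V)$ over the integral currents $V$ in $X$ with $\partial V=T$. A singular Lipschitz chain $c\in C^L_k(X)$ has image $\im(c)$ and induces a current $[c]$.

\begin{thm}\label{main}
For $n\ge1$ and $\lambda\ge1$ there is a constant $C$ with the following property. Let $X$ be a metric space, $T\in\bI_n(X)$ a non-zero cycle, $K=\spt T$ and $r>0$. Suppose that $X$ is $(n,\lambda,Cr)$-connected near $K$, and put
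\[
\ell=\log\bigl(2+\M(T)/r^n\bigr).
\]
Then there are a cycle $c\in C_n^L(X)$ and $V\in\bI_{n+1}(X)$ such that
\begin{enumerate}
\item $\partial V=T-[c]$;
\item $\M(V)\le Cr\ell^n\M(T)$ and $\M([c])\le C\ell^n\M(T)$;
\item $\spt V\cup\im(c)\subset B_{Cr}(K)$, and $\spt V$ is compact if $K$ is;
\item $c=0$ if $r\ge\min\{2\diam K,\ C\M(T)^{1/n}\}$.
\end{enumerate}
\end{thm}

Note that $r\ell^n\to0$ as $r\to0$.

\begin{cor}\label{hom}
Let $n\ge0$ and $A\subset X$. Suppose that each of the metric spaces $X$ and $A$ is, at each of its points, Lipschitz $n$-connected or Lipschitz contractible. Then the comparison maps
\[
H_k(X,A)\longleftarrow H_k^L(X,A)\longrightarrow H_k^{IC}(X,A)
\]
are isomorphisms for all $k\le n$.
\end{cor}

This contains the isomorphism theorems of \cite{RS} and \cite{Mi}. The new content is the comparison with currents in the presence of points of the first kind.

\begin{cor}\label{iso}
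Let $X$ be complete and Lipschitz $n$-connected with constant $\lambda$, and let $1\le k\le n$. Every non-zero cycle $T\in\bI_k(X)$ satisfies
\begin{equation}\label{EI}
\Fill(T)\le C\,\M(T)^{(k+1)/k}
\end{equation}
and, if $D=\diam\spt T$ is finite,
\begin{equation}\label{CI}
\Fill(T)\le C\,D\,\M(T)\log^k\bigl(2+\M(T)/D^k\bigr).
\end{equation}
The constant $C$ depends only on $k$ and $\lambda$.
\end{cor}

For spaces of finite Nagata dimension, \eqref{EI} and the coning inequality $\Fill(T)\le CD\M(T)$ are proved in \cite{BWY}. The introduction of that paper lists as open whether, in general, Lipschitz connectivity implies \eqref{EI}, and whether \eqref{EI} implies the coning inequality. Corollary~\ref{iso} answers the first question positively. For $k=1$ the coning inequality is known to follow (see \cite{BWY}). For $k\ge2$ the answer to the second question is negative, and \eqref{CI} is optimal.

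\begin{thm}\label{example}
There is a compact metric space $X$, Lipschitz $n$-connected for every $n$, with the following property. For every $k\ge2$ there is $c_k>0$ such that every non-empty open subset of $X$ contains the supports, of diameters $D_j$, of cycles $T_j\in\bI^c_k(X)$ with
\[
\Fill(T_j)\ge c_kD_j\M(T_j)\log^k\bigl(2+\M(T_j)/D_j^k\bigr),
\]
and with $\M(T_j)/D_j^k\to\infty$ and $\Fill(T_j)/\M(T_j)\to\infty$.
\end{thm}

A Lipschitz contraction of an open set would give $\Fill(T_j)\le C\M(T_j)$. So this space is Lipschitz contractible at no point, although Corollary~\ref{hom} applies to it in all degrees. Since Banach spaces satisfy coning inequalities, it also shows that the theorem on undistorted fillings \cite[Theorem 1.1]{BWY} fails without the assumption on the dimension.

In Corollary~\ref{hom} the range of degrees cannot be enlarged, and the control on the Lipschitz constants cannot simply be dropped.

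\begin{prop}\label{sharp}\leavevmode
\begin{enumerate}
\item For every $n\ge0$ there is a compact Lipschitz $n$-connected space for which $H^L_{n+1}\to H^{IC}_{n+1}$ is not surjective.
\item For every $n\ge1$ there is a compact space with $H_n^L=0$ and $H_n^{IC}\ne0$ in which every neighbourhood $U$ of a point contains a neighbourhood whose Lipschitz spheres, of all dimensions, bound Lipschitz balls in $U$.
\end{enumerate}
\end{prop}

Marti \cite{Ma} compares $H_1^{IC}$ and $H_1$ on metric manifolds under an isoperimetric hypothesis. Approximation of currents by Lipschitz chains in mass is known in Lipschitz connected spaces of finite Nagata dimension \cite{BWY} and in CAT(0) spaces \cite{St}. We do not prove such an approximation here: in Theorem~\ref{main} it is $V$, and not $T-[c]$, that has small mass.

Our proof uses several earlier ideas. The plan of working in an ambient Banach space and returning to $X$ through a nerve is that of \cite{BWY}. Lower density bounds are obtained from Ekeland's principle as in \cite{AK}. The covers come from the exponential shifts of Miller, Peng and Xu \cite{MPX}; random partitions were brought into Lipschitz extension by Lee and Naor \cite{LN}. Cubical chains are produced by slicing, as in White's deformation theorem \cite{Wh}. The factor $\ell^n$ and the use of hyperbolic manifolds are modelled on Gromov's inequality between simplicial and systolic volume \cite{G1,G2}. The passage from local to global statements is a truncated form of the cosheaf arguments of \cite{DP,Mi}.

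Section~\ref{defs} fixes notation. Theorem~\ref{main} and its corollaries are proved in Section~\ref{proofs}, and the examples are constructed in Section~\ref{examples}.

\section{Definitions}\label{defs}

\subsection{Currents}
We use the currents of \cite{AK} and assume, as is done there, that all cardinalities are Ulam numbers. If $X$ is not complete, $\bI_k(X)$ consists of the integral currents in the completion whose support lies in $X$. The groups $H^{IC}_*(X,A)$ are the homology groups of $\bI^c_*(X)/\bI^c_*(A)$. The mass measure of $R$ is $\|R\|$. Products of metric spaces carry the maximum metric, except that cubes are Euclidean.

An integral $0$-current is a finite integer combination of points. An integral $k$-current with $\mathcal H^k$-null support is zero. A limit in mass of integer rectifiable currents is integer rectifiable, and it is integral if its boundary has finite mass.

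Let $Y$ be complete, $R\in\bI_k(Y)$ and $\varphi\colon Y\to\R$ Lipschitz. The slice of $R$ at $t$ is
\[
\langle R,\varphi,t\rangle=\partial(R\lfloor\{\varphi\le t\})-(\partial R)\lfloor\{\varphi\le t\},
\]
and it is zero if $k=0$. For almost every $t$ the slice and the restriction $R\lfloor\{\varphi\le t\}$ are integral, the slice is supported in $\spt R\cap\{\varphi=t\}$, and $\partial\langle R,\varphi,t\rangle=-\langle\partial R,\varphi,t\rangle$. For Borel sets $B$,
\begin{equation}\label{coarea}
\int\|\langle R,\varphi,t\rangle\|(B)\,dt\le\Lip(\varphi)\|R\|(B).
\end{equation}
Iterated slices depend measurably on the levels. For these facts see \cite[Section 5]{AK}.

The product $[0,s]\times R$ is an integral current in $[0,s]\times Y$ with
\begin{gather}
\partial([0,s]\times R)=\{s\}\times R-\{0\}\times R-[0,s]\times\partial R,\label{prod}\\
\|[0,s]\times R\|\le(k+1)\,\mathcal L^1\otimes\|R\|,\label{prodmass}
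\end{gather}
and its projection to $Y$ vanishes. See \cite[Section 3]{W2}; the case of unbounded support follows by restricting to large balls.

We shall use Wenger's isoperimetric inequality \cite{W1}: in a Banach space, every integral $k$-cycle $Z$, $k\ge1$, bounds an integral current of mass at most $\gamma_k\M(Z)^{(k+1)/k}$, where $\gamma_k$ depends only on $k$.

\subsection{Singular and cubical chains}
The complex $C^L_*(X)\subset C_*(X)$ is generated by the Lipschitz singular simplices. Sending a simplex to the push-forward of the standard simplex defines the chain map $[\,\cdot\,]\colon C^L_*(X)\to\bI^c_*(X)$. In degree zero the three complexes coincide.

For a finite cubical complex $Q$ let $C_*(Q)$ be the cellular chain complex, and let $|Z|$ be the sum of the absolute values of the coefficients of $Z\in C_m(Q)$. A map $g\colon Q\to X$ that is $L$-Lipschitz on each face defines a current $g_\#Z$ with $\partial g_\#Z=g_\#\partial Z$ and $\M(g_\#Z)\le L^m|Z|$. If $Z$ is a cycle, barycentric subdivision gives a singular Lipschitz cycle $c$ with $[c]=g_\#Z$.

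The faces of $I^N$ are the products $F=F_1\times\dots\times F_N$ with $F_i\in\{\{0\},\{1\},I\}$, and $C_*(I^N)=C_*(I)^{\otimes N}$. On tensor products we use the differential
\[
\partial(F\otimes R)=\partial F\otimes R+(-1)^{\dim F}F\otimes\partial R.
\]
Iterating \eqref{prod} defines currents $F\times R$ in $I^N\times Y$, and $F\otimes R\mapsto F\times R$ is a chain map.

\subsection{Lipschitz connectivity}
In the next lemma each face of a complex is identified with a unit cube or a standard simplex.

\begin{lem}\label{ext}
There is $C=C(n,\lambda)$ with the following property. Let $X$ be $(n,\lambda,\delta)$-connected near $K$, let $Q$ be a cubical or simplicial complex of dimension at most $n+1$, and let $Q'$ be a subcomplex containing all vertices. Let $g\colon Q'\to X$ send the vertices into $B_{\delta/2}(K)$. For a face $F$ of $Q$ let $s_F$ be the maximum of the diameter of the image of its vertices and of the Lipschitz constants of $g$ on the faces of $Q'$ contained in $F$. If $s_F\le\delta/C$ for all $F$, then $g$ extends to a map $Q\to X$ that is $Cs_F$-Lipschitz on each face $F$.
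\end{lem}

\begin{proof}
Extend over the faces in order of increasing dimension. The boundary of a face of dimension at least two is quasiconvex, and simplices are bi-Lipschitz equivalent to cubes. Hence each of the $n+1$ steps multiplies the Lipschitz constants by a factor depending only on $n$ and $\lambda$. If $C$ is large, all maps to be extended have Lipschitz constant at most $\delta$ and image in $B_\delta(K)$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{proofs}

In this section $C$ denotes constants that depend only on $n$ and $\lambda$ and may change from line to line. We first replace $T$ by nearby cycles whose supports can be covered by polynomially many balls. At each scale these cycles are then turned into cubical chains, at a cost that is only logarithmic in the number of balls. The costs are summable over the scales.

\subsection{Cycles with small covering numbers}

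\begin{lem}\label{collar}
Let $E$ be a Banach space, $T\in\bI_n(E)$ a non-zero cycle, $n\ge1$, and $h>0$. Put $K=\spt T$, $M=\M(T)$ and $h_j=2^{-j}h$, and identify $E$ with $E\times\{0\}$ in $Y=E\times\R$. For $j\ge0$ there are cycles $R_j\in\bI_n(Y)$, currents $S_j\in\bI_{n+1}(Y)$ and closed sets $A_j\subset B_{h_j}(K)$ such that
\begin{enumerate}
\item $\partial S_j=R_{j+1}-R_j$, and $R_j\to T$ weakly;
\item $\M(R_j)\le C2^{j/2}M$ and $\M(S_j)\le C2^{-j/2}hM$;
\item $A_j$ contains the supports of $R_j$, $R_{j+1}$ and $S_j$, and is covered by at most $C2^{j(n+1)}M/h^n$ closed balls of radius $h_j$ centred in $A_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varrho=\dist(\cdot,K)$ and $w=\max\{1,(h/\varrho)^{1/2}\}$, with $w=\infty$ on $K$. Put $J(S)=\int w\,d\|S\|$. The cylinder $S^0=[0,h]\times T$ has $J(S^0)\le ChM$ by \eqref{prodmass}. Its boundary is $T_h-T$, where $T_h$ is supported in $\{\varrho=h\}$.

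Consider the set of all $S\in\bI_{n+1}(Y)$ with $\partial S=\partial S^0$ and $J(S)<\infty$, with the metric $J(S-S')$. It is complete: a Cauchy sequence converges in mass because $w\ge1$, and then in this metric because $J$ is lower semicontinuous under convergence in mass. Ekeland's principle \cite{Ek} gives an element $S$ with $J(S)\le J(S^0)$ and
\begin{equation}\label{ekeland}
J(S)\le J(S')+\tfrac12J(S-S')
\end{equation}
for all elements $S'$.

Let $y\in\spt S$ with $0<\varrho(y)\le h/2$. For $0<s\le\varrho(y)/2$ let $B$ be the closed ball of radius $s$ about $y$, and let $v(s)=\|S\|(B)$. The ball misses $\spt\partial S$, and $w$ varies on it by a factor less than $2$. For almost every $s$ the cycle $\partial(S\lfloor B)$ is integral and has mass at most $v'(s)$. By the isoperimetric inequality it bounds a current $U$ with $\M(U)\le Cv'(s)^{(n+1)/n}$. We may assume that $\spt U\subset B$, since the radial retraction onto $B$ is $2$-Lipschitz.

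Taking $S'=S-S\lfloor B+U$ in \eqref{ekeland} gives $J(S\lfloor B)\le3J(U)$. Hence $v(s)\le Cv'(s)^{(n+1)/n}$. Since $v$ is positive and non-decreasing, integration yields
\begin{equation}\label{density}
v(s)\ge s^{n+1}/C\qquad\text{for }0<s\le\varrho(y)/2.
\end{equation}

On $\{\varrho\le h_j\}$ we have $w\ge2^{j/2}$, so
\begin{equation}\label{thin}
\|S\|(\{\varrho\le h_j\})\le C2^{-j/2}hM.
\end{equation}
By \eqref{coarea} there is $s_j\in(h_j/4,h_j/2)$ such that $R_j=\langle S,\varrho,s_j\rangle$ is integral and has mass at most $C2^{j/2}M$. We have $R_j-T=\partial(S\lfloor\{\varrho\le s_j\})$, so $R_j$ is a cycle and $R_j\to T$ by \eqref{thin}. Put
\[
S_j=-S\lfloor\{s_{j+1}<\varrho\le s_j\},\qquad A_j=\spt S\cap\{h_j/8\le\varrho\le h_j/2\}.
\]
Only the covering bound remains to be checked. If points of $A_j$ have mutual distances greater than $h_j/8$, the closed balls of radius $h_j/16$ about them are disjoint. By \eqref{density} their number is at most $C\M(S)/h_j^{n+1}\le C2^{j(n+1)}M/h^n$. A maximal such set provides the centres.
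\end{proof}

\subsection{Covers of small average multiplicity}
For a finite family $\Phi=(\varphi_i)$ of functions $Y\to[0,1]$, the \emph{multiplicity} at $y$ is $\mu(y)=\#\{i:\varphi_i(y)>0\}$.

\begin{lem}\label{cover}
Let $A\subset Y$ be covered by the closed balls of radius $r$ about $p_1,\dots,p_N$, and let $\nu$ be a finite Borel measure on $Y$. Put $\beta=(1+\log2N)/r$. There are $2\beta$-Lipschitz functions $\varphi_1,\dots,\varphi_N\colon Y\to[0,1]$ such that
\begin{enumerate}
\item $\max_i\varphi_i=1$ everywhere;
\item $d(y,p_i)\le2r$ whenever $y\in A$ and $\varphi_i(y)>0$;
\item $\int\mu^{n+1}\,d\nu\le C\nu(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be independent exponential random variables of mean one. Put
\[
f_i=\xi_i-\beta\,d(\cdot,p_i),\qquad f=\max_if_i,\qquad\varphi_i=\max\{0,1+f_i-f\}.
\]
These functions are $2\beta$-Lipschitz and satisfy 1). With probability at least $1/2$ we have $\xi_i\le\log2N$ for all $i$. In this event 2) holds, because $f\ge-\beta r$ on $A$.

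Fix $y$ and $1\le l<N$. Let $\mathcal J$ be a set of $l$ indices, and condition on the values $f_i(y)$ with $i\notin\mathcal J$. Call their maximum $s$. The set $\mathcal J$ indexes the $l$ largest values exactly when $f_i(y)>s$ for all $i\in\mathcal J$. If in addition $\mu(y)>l$, then $f_i(y)<s+1$ for all $i\in\mathcal J$. A shifted exponential variable satisfies
\[
\mathbb P\bigl(s<f_i(y)<s+1\bigr)\le(1-e^{-1})\,\mathbb P\bigl(f_i(y)>s\bigr).
\]
Using independence and summing over $\mathcal J$, we get $\mathbb P(\mu(y)>l)\le(1-e^{-1})^l$. Thus the expectation of $\int\mu^{n+1}d\nu$ is at most $C\nu(Y)$. Conditioning on the event above at most doubles it, so some outcome satisfies both 2) and 3).
\end{proof}

\subsection{From currents to cubical chains}
Let $\Phi=(\varphi_1,\dots,\varphi_N)$ be $L$-Lipschitz functions $Y\to[0,1]$, and let $t\in(0,1)^N$. Given $R\in\bI_m(Y)$ and a face $F$ of $I^N$, define $R_F$ by performing the following operations on $R$ for $i=1,\dots,N$, in this order:
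\begin{itemize}
\item if $F_i=\{0\}$, restrict to $\{\varphi_i\le t_i\}$;
\item if $F_i=\{1\}$, restrict to $\{\varphi_i>t_i\}$;
\item if $F_i=I$, slice by $\varphi_i$ at $t_i$.
\end{itemize}
For almost every $t$ all $R_F$ are integral currents. The dimension of $R_F$ is $m-\dim F$, and $R_F=0$ if $\dim F>m$. Put
\[
\Gamma R=\sum_FF\otimes R_F,\qquad DR=\sum_{\dim F=m}R_F(1)\,F\in C_m(I^N).
\]
Both expressions are additive in $R$.

\begin{lem}\label{cubes}
Statements 1)--3) hold for almost every $t$.
\begin{enumerate}
\item $\partial\Gamma R=\Gamma\partial R$ and $\partial DR=D\partial R$.
\item Omitting $\varphi_i$ from $\Phi$ changes $\Gamma R$ and $DR$ by applying the augmentation $C_*(I)\to\Z$ to the $i$-th factor. In particular $R=\sum_{\dim F=0}R_F$.
\item If $y\in\spt R_F$, then $y\in\spt R$. Moreover $\varphi_i(y)>0$ if $F_i\ne\{0\}$, and $\varphi_i(y)<1$ if $F_i\ne\{1\}$.
\item For $0\le l\le m$,
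\[
\int\sum_{\dim F=l}\M(R_F)\,dt\le L^l\int\mu^l\,d\|R\|.
\]
In particular $\int|DR|\,dt\le L^m\int\mu^m\,d\|R\|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N=1$ write $R_0,R_1,R_I$ for the three currents. The slicing formulas say that
\[
\partial R_0=(\partial R)_0+R_I,\qquad\partial R_1=(\partial R)_1-R_I,\qquad\partial R_I=-(\partial R)_I.
\]
Since $\partial I=\{1\}-\{0\}$, this gives $\partial\Gamma R=\Gamma\partial R$. For general $N$, the operator $\Gamma$ is the composition of $N$ such operators, each acting on the last tensor factor. The map $\bI_*(Y)\to\Z$ that is $R\mapsto R(1)$ in degree zero, and zero otherwise, is a chain map. Applying it to the last factor turns $\Gamma R$ into $DR$. This proves 1).

Statement 2) follows from $R_0+R_1=R$ and the additivity of the later operations. Statement 3) holds because $0<t_i<1$.

For 4), fix a set $\mathcal J$ of $l$ indices and consider the faces with $F_i=I$ exactly for $i\in\mathcal J$. By 3) their currents $R_F$ are supported in $B=\bigcap_{i\in\mathcal J}\{\varphi_i>0\}$. Integrate $\sum_F\|R_F\|(B)$ over $t_N,t_{N-1},\dots,t_1$ in turn. For $i\notin\mathcal J$ the mass measures of the two restrictions add up to the previous mass measure. For $i\in\mathcal J$ we use \eqref{coarea}. The result is at most $L^l\|R\|(B)$. A point $y$ lies in $B$ for at most $\mu(y)^l$ sets $\mathcal J$, and 4) follows.
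\end{proof}

\subsection{Proof of Theorem \ref{main}}
The constant in the theorem is chosen at the end, large compared with all constants below. Then each use of Lemma~\ref{ext} is justified. Put
\[
M=\M(T),\qquad u=M/r^n,\qquad h=r/(2+u),\qquad r_j=2^{-j}r.
\]
Note that $h\le r/2$ and $h\ell\le r$. Embed $X$ isometrically in a Banach space $E$ and apply Lemma~\ref{collar}.

\emph{Step 1: the covers.} Add a fixed point $x_0\in K$ to every $A_j$. Since $M/h^n=u(2+u)^n$, the set $A_j$ is covered by $N_j\ge1$ closed balls of radius $r_j$, with centres $p_{j,i}\in A_j$, where
\[
1+\log2N_j\le C(j+1)\ell.
\]
If $r\ge2\diam K$, we cover $A_0$ by the single ball about $x_0$.

Apply Lemma~\ref{cover} to these balls. As $\nu$ take the sum of the normalized mass measures of those among $R_j,R_{j+1},S_j$ that are non-zero. We obtain families $\Phi_j=(\varphi_{j,i})$ with Lipschitz constants at most $C(j+1)\ell/r_j$. Their multiplicities $\mu_j\ge1$ satisfy
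\[
\int\mu_j^{n+1}\,d\|R\|\le C\M(R)\qquad\text{for }R=R_j,\ R_{j+1},\ S_j.
\]

\emph{Step 2: the levels.} Choose levels $t_{j,i}\in(0,1)$ for all $\varphi_{j,i}$, independently and uniformly. Let $D_j$ be the operator $D$ of the family $\Phi_j$, and write $R_{j,F}$ for the pieces of $R_j$ with respect to $\Phi_j$. Let
\[
Z_j\in C_n(I^{N_j}\times I^{N_{j+1}})
\]
be the cycle obtained from $R_{j+1}$ with the joint family $(\Phi_j,\Phi_{j+1})$, whose multiplicity is $\mu_j+\mu_{j+1}$. Lemma~\ref{cubes}~4) and Lemma~\ref{collar}~2) give
\begin{align*}
\mathbb E\;r_j^{n+1}|D_jS_j|&\le C(j+1)^{n+1}2^{-j/2}h\ell^{n+1}M,\\
\mathbb E\;r_j^{n+1}|Z_j|&\le C(j+1)^n2^{-j/2}r\ell^nM,\\
\mathbb E\sum_Fr_j^{1+\dim F}\M(R_{j,F})&\le C(j+1)^n2^{-j/2}r\ell^nM,
\end{align*}
and $\mathbb E\,r^n|D_0R_0|\le C\ell^nM$. Recall that $h\ell\le r$. By Markov's inequality we can fix the levels so that Lemma~\ref{cubes} 1)--3) holds for all currents and families involved, and
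\begin{gather}
\sum_jr_j^{n+1}\bigl(|D_jS_j|+|Z_j|\bigr)\le Cr\ell^nM,\qquad r^n|D_0R_0|\le C\ell^nM,\label{sum}\\
\sum_Fr_j^{1+\dim F}\M(R_{j,F})\to0\qquad(j\to\infty).\label{tozero}
\end{gather}

\emph{Step 3: mapping the cubes to $X$.} Call $y\in A_j$ a \emph{witness} for a face $F$ of $I^{N_j}$ if $\varphi_{j,i}(y)>0$ whenever $F_i\neq\{0\}$. The faces of dimension at most $n+1$ that have a witness and at least one factor $\{1\}$ form a subcomplex $Q_j$. Let $R$ be one of $R_j,R_{j+1},S_j$, and suppose that $R_F\ne0$. Since $\max_i\varphi_{j,i}=1$, Lemma~\ref{cubes}~3) shows that $F$ belongs to $Q_j$ and that every point of $\spt R_F$ is a witness for $F$.

For each vertex $v$ of $Q_j$ choose $i$ with $v_i=1$, and a point $g_j(v)\in K$ within distance $r_j$ of $p_{j,i}$. By Lemma~\ref{cover}~2), the vertices of a face are mapped within distance $3r_j$ of each of its witnesses. Lemma~\ref{ext} extends $g_j$ to a map $Q_j\to X$ that is $Cr_j$-Lipschitz on each face. Put
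\[
P_j=g_{j\#}D_jR_j.
\]

Let $\hat Q_j$ be the complex generated by the faces occurring in $Z_j$, and let $\pr,\pr'$ be its projections to $I^{N_j}$ and $I^{N_{j+1}}$. If $F\times F'$ is such a face, then by Lemma~\ref{cubes}~3) we have $F\subset Q_j$ and $F'\subset Q_{j+1}$, and the two faces have a common witness. So Lemma~\ref{ext} provides a map $H_j\colon I\times\hat Q_j\to X$, which is $Cr_j$-Lipschitz on each face and equals $g_j\circ\pr$ at time $0$ and $g_{j+1}\circ\pr'$ at time $1$. By Lemma~\ref{cubes}~2),
\[
\partial H_{j\#}(I\times Z_j)=P_{j+1}-g_{j\#}D_jR_{j+1}.
\]
Also $\partial g_{j\#}D_jS_j=g_{j\#}D_jR_{j+1}-P_j$. Hence
\[
V_j=g_{j\#}D_jS_j+H_{j\#}(I\times Z_j)
\]
is an integral current with compact support in $X\cap B_{Cr_j}(K)$, and
\begin{equation}\label{Vj}
\partial V_j=P_{j+1}-P_j,\qquad\M(V_j)\le Cr_j^{n+1}\bigl(|D_jS_j|+|Z_j|\bigr).
\end{equation}

\emph{Step 4: $P_j$ converges weakly to $T$.} By Lemma~\ref{cubes}~1), the current $G_j=\sum_FF\times R_{j,F}$ is an $n$-cycle in $Q_j\times A_j$. Under the projection to $Y$ the terms with $\dim F>0$ vanish, and the others add up to $R_j$. Under the projection to $Q_j$ the terms with $\dim F<n$ vanish for dimensional reasons, and the others add up to $D_jR_j$. So the Lipschitz homotopy
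\[
(s,z,y)\mapsto y+s\bigl(g_j(z)-y\bigr)
\]
pushes $I\times G_j$ to a current $W_j$ in $Y$ with $\partial W_j=P_j-R_j$.

For $z\in F$ and $y\in\spt R_{j,F}$ we have $|g_j(z)-y|\le Cr_j$, because $y$ is a witness for $F$. If we rescale $I\times F$ to have side length $r_j$, the homotopy is therefore $C$-Lipschitz on $I\times F\times\spt R_{j,F}$. By \eqref{prodmass},
\[
\M(W_j)\le C\sum_Fr_j^{1+\dim F}\M(R_{j,F}).
\]
This tends to zero by \eqref{tozero}. Since $R_j\to T$, also $P_j\to T$.

\emph{Step 5: conclusion.} By \eqref{sum} and \eqref{Vj}, the series $V=\sum_jV_j$ converges in mass, and $\M(V)\le Cr\ell^nM$. By Step 4, $\partial V=T-P_0$, so $V$ is integral. The set $K\cup\bigcup_j\spt V_j$ is contained in $X$. It is closed in $Y$, and compact if $K$ is, because the compact sets $\spt V_j$ lie in $B_{Cr_j}(K)$. It contains $\spt V$.

Let $c$ be the singular Lipschitz cycle obtained by subdividing $D_0R_0$ and applying $g_0$. Then $[c]=P_0$, and $\M(P_0)\le C\ell^nM$ by \eqref{sum}. This proves 1)--3).

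If $r\ge2\diam K$, then $N_0=1$ and $Q_0$ is a single vertex, so $D_0R_0=0$. If $r$ is at least a sufficiently large multiple of $M^{1/n}$, then $u$ is small, and the bound in Lemma~\ref{collar}~3) for $j=0$ is less than $1$. This forces $R_0=0$. In both cases $c=0$. \qed

\subsection{Proof of Corollaries \ref{hom} and \ref{iso}}
Corollary~\ref{iso} follows from Theorem~\ref{main} in dimension $k$, with $r=C\M(T)^{1/k}$ for \eqref{EI} and with $r=2D$ for \eqref{CI}. For Corollary~\ref{hom} we need a local statement.

\begin{lem}\label{acyclic}
Let $X$ be Lipschitz $n$-connected or Lipschitz contractible at $x$. Every open neighbourhood $U$ of $x$ contains an open neighbourhood $U'$ of $x$ such that the inclusion induces zero on the reduced groups $\tilde H_k$, $\tilde H^L_k$ and $\tilde H^{IC}_k$ for all $k\le n$.
\end{lem}

\begin{proof}
If $X$ is Lipschitz contractible at $x$, use the prism operator for singular chains and \eqref{prod} for currents. Suppose now that $X$ is Lipschitz $n$-connected at $x$, and let $\varepsilon$ be small. We show that in each theory the reduced cycles in $B_\varepsilon(x)$ of degree at most $n$ bound in $B_{C\varepsilon}(x)$.

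In degree $0$, points are joined to $x$ by short Lipschitz paths. For currents of positive degree, apply Theorem~\ref{main} with $r=4\varepsilon$.

Let $m\le n$ and let $f\colon\partial I^{m+1}\to B_\varepsilon(x)$ be $L$-Lipschitz, with $L$ arbitrary. Divide $I^{m+1}$ into congruent cubes of side at most $\varepsilon/L$, and send the interior vertices to $x$. Lemma~\ref{ext} gives a Lipschitz extension of $f$ with image in $B_{C\varepsilon}(x)$.

If $f$ is only continuous, choose a locally finite triangulation of the open cube whose simplices shrink towards the boundary. Send each vertex to the value of $f$ at a nearest boundary point, and apply Lemma~\ref{ext}. The resulting extension has image in $B_{C\varepsilon}(x)$. It is continuous at the boundary because $f$ is uniformly continuous.

Using these extensions inductively, assign to each singular (Lipschitz) simplex $\sigma$ in $B_\varepsilon(x)$ of dimension $m\le n$ a singular (Lipschitz) $(m+1)$-simplex $\kappa\sigma$ in $B_{C\varepsilon}(x)$. Its first vertex is $x$, the opposite face is $\sigma$, and the remaining faces are the simplices assigned to the faces of $\sigma$. Then every reduced cycle $c$ is the boundary of $\kappa c$.
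\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
By the five lemma we may assume that $A=\emptyset$. Let $H'_*$ be one of $H_*$ and $H_*^{IC}$. For open $U\subset X$ let $N_*(U)$ be the homology of the mapping cone of the comparison chain map. There is a natural exact sequence
\[
\cdots\to\tilde H^L_k(U)\to\tilde H'_k(U)\to N_k(U)\to\tilde H^L_{k-1}(U)\to\cdots,
\]
and $N_0(U)=0$ because the complexes agree in degree zero.

For open sets $U_1,U_2$, the sum of the complexes of $U_1$ and $U_2$ computes the homology of $U_1\cup U_2$. For singular (Lipschitz) chains this follows by barycentric subdivision. A current $R\in\bI^c_k(U_1\cup U_2)$ is itself such a sum: cut it at a small level of the distance function from $\spt R\setminus U_1$. In each theory the intersection of the two complexes is the complex of $U_1\cap U_2$. Consequently $N_*$ has Mayer--Vietoris sequences.

Let $1\le k\le n+1$ and suppose that $N_{k-1}$ vanishes on all open sets. Then $N_k(U_1)\oplus N_k(U_2)\to N_k(U_1\cup U_2)$ is always onto. Since chains have compact support, $N_k(U)$ is generated by the images of the groups $N_k(U'')$, where $U''$ runs through any given open cover of $U$.

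For $x\in U$ apply Lemma~\ref{acyclic} twice to obtain $x\in U''\subset U'\subset U$. The map $\tilde H^L_{k-1}(U'')\to\tilde H^L_{k-1}(U')$ is zero, so the image of $N_k(U'')$ in $N_k(U')$ comes from $H'_k(U')$. If $k\le n$, this image dies in $N_k(U)$. By induction, $N_k$ vanishes for all $k\le n$. For $k=n+1$ the same argument shows that $H'_{n+1}(X)\to N_{n+1}(X)$ is onto. The exact sequence now shows that $H^L_k(X)\to H'_k(X)$ is bijective for $k\le n$.
\end{proof}

\section{Proof of Theorem \ref{example} and Proposition \ref{sharp}}\label{examples}

\subsection{Overview}
We rescale a hyperbolic manifold $\Sigma$ of large injectivity radius so that its mass becomes much smaller than its hyperbolic volume. We then build a space around it in which a point can move away from $\Sigma$ only if it carries a measure with definite weight near its position. This condition is convex in the measure, which makes the space Lipschitz connected. On the other hand, the measures turn a slice of any filling into a cycle in a nerve of $\Sigma$. The mass of this cycle bounds the hyperbolic volume from above.

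\subsection{Construction of the spaces}
Let $k\ge2$ and $\rho\ge1$. Let $(\Sigma,d)$ be a closed connected oriented hyperbolic $k$-manifold of injectivity radius at least $20\rho$, and let $\Vol(\Sigma)$ be its hyperbolic volume. Give $\Sigma$ the metric $\min\{d/\rho,10\}$ and embed it isometrically in a Banach space. Its closed convex hull $B$ is compact and has diameter $10$. Choose a finite $\frac14$-dense set $\mathcal V\subset B$. For $z\in B$ and $v\in\mathcal V$ put
\[
b_v(z)=\max\{0,1-|z-v|\},\qquad \varrho(z)=\dist(z,\Sigma),\qquad G(z)=\tfrac14\min\{1,\varrho(z)\}.
\]
Let $e_v$ be the unit vectors of $\ell^1(\mathcal V)$, and let $\Delta=\{a\in\ell^1(\mathcal V):a\ge0,\ |a|_1\le1\}$. Write $\langle a,b(z)\rangle=\sum_va_vb_v(z)$ and define
\[
X_\Sigma=\{(z,a)\in B\times\Delta:\ \langle a,b(z)\rangle\ge G(z)\}.
\]
This is a compact space of diameter $10$ that contains $\Sigma\times\{0\}$. Let $T_\Sigma$ be the fundamental cycle of $\Sigma\times\{0\}$. Then
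\begin{equation}\label{massT}
\M(T_\Sigma)=\rho^{-k}\Vol(\Sigma),\qquad\diam\spt T_\Sigma=10.
\end{equation}
We will use that
\begin{equation}\label{lipprod}
\sum_v|a_vb_v(z)-a'_vb_v(z')|\le|a-a'|_1+|z-z'|\qquad(a,a'\in\Delta).
\end{equation}

\begin{lem}\label{conn}
For every $n$, the space $X_\Sigma$ is Lipschitz $n$-connected with a constant that depends only on $n$.
\end{lem}

\begin{proof}
Here $C$ depends only on $m$. An $L$-Lipschitz map $\partial I^{m+1}\to X_\Sigma$ extends, by coning, to a $CL$-Lipschitz map $(z,a)$ from $I^{m+1}$ to the convex set $B\times\Delta$. The defect
\[
\eta=\max\{0,\ G(z)-\langle a,b(z)\rangle\}
\]
takes values in $[0,\frac14]$ and vanishes on $\partial I^{m+1}$. By \eqref{lipprod} it is $CL$-Lipschitz.

There is a $CL$-Lipschitz map $\sigma\colon I^{m+1}\to\Delta$ with $\langle\sigma,b(z)\rangle\ge\frac12$. Indeed, if the image of $z$ has diameter at most $\frac14$, a suitable constant $e_v$ will do. Otherwise divide $I^{m+1}$ into $q^{m+1}$ congruent cubes, with $q\le CL$, whose images under $z$ have diameter at most $\frac14$. At each grid vertex $p$ put $\sigma(p)=e_v$ for some $v$ with $|v-z(p)|\le\frac14$, and interpolate multi-affinely.

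The map $a'=(1-4\eta)a+4\eta\sigma$ takes values in $\Delta$, is $CL$-Lipschitz, and equals $a$ where $\eta=0$. Where $\eta>0$ we have
\[
\langle a',b(z)\rangle\ge(1-4\eta)(G-\eta)+2\eta=G-\eta+4\eta\bigl(\tfrac12-G+\eta\bigr)\ge G,
\]
since $G=G(z)\le\frac14$. So $(z,a')$ is the required extension.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lower}
If $W\in\bI_{k+1}(X_\Sigma)$ and $\partial W=T_\Sigma$, then $\Vol(\Sigma)\le C\M(W)$, where $C$ depends only on $k$.
\end{lem}

\begin{proof}
For $z\in B$ with $\varrho(z)\le1$ let $\Delta_z\subset\ell^1(\mathcal V)$ be the simplex spanned by the $e_v$ with $b_v(z)>0$. Let $\mathcal N$ be the union of these simplices, with the $\ell^1$-metric.

\emph{A bounded closed form on $\mathcal N$.} For $v\in\mathcal V$ choose a nearest point $\pi(v)\in\Sigma$. Suppose that $\varrho(z)\le1$, that $x\in\Sigma$ is nearest to $z$, and that $b_v(z)>0$. Then $|v-x|<2$, so $|\pi(v)-x|<4$ and $d(\pi(v),x)<4\rho$. The $d$-ball of radius $4\rho$ about $x$ is convex and isometric to a ball in hyperbolic space.

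If $e_{v_0},\dots,e_{v_k}$ lie in a simplex of $\mathcal N$, we can therefore define $\theta(v_0,\dots,v_k)$ as the signed hyperbolic volume of the geodesic simplex with vertices $\pi(v_i)$. For other tuples put $\theta=0$. The function $\theta$ is alternating, and by Stokes' theorem it is a cocycle on each simplex of $\mathcal N$. Since $k\ge2$, the volumes of geodesic $k$-simplices in hyperbolic space are bounded (see \cite{G1}), so $|\theta|\le C$. Consider the Whitney form
\[
\omega=\sum_{v_0,\dots,v_k}\theta(v_0,\dots,v_k)\,a_{v_0}\,da_{v_1}\wedge\dots\wedge da_{v_k}.
\]
Its integral over the simplex $[e_{v_0},\dots,e_{v_k}]$ of $\mathcal N$ is $\theta(v_0,\dots,v_k)$. On each simplex of $\mathcal N$ the cocycle $\theta$ is a coboundary and $\sum_vda_v=0$, so $d\omega$ vanishes there. Hence, for an integral $k$-cycle $Z$ in $\mathcal N$, the number $Z(\omega)$ depends only on the homology class of $Z$ in $\mathcal N$.

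At points of $\mathcal N$ we have $|\omega(\xi_1,\dots,\xi_k)|\le k!\,\sup|\theta|\,\prod_i|\xi_i|_1$. An integral $k$-current is given by integration over a rectifiable set with a multiplicity. Its mass is comparable to the $\mathcal H^k$-integral of this multiplicity, with constants depending only on $k$ \cite[Section 9]{AK}. Evaluating $\omega$ on an Auerbach basis of each tangent plane gives
\begin{equation}\label{comass}
|Z(\omega)|\le C\M(Z).
\end{equation}

\emph{The fundamental class.} The map $\Psi(z,a)=b(z)/|b(z)|_1\in\Delta_z$ is Lipschitz on the part $\{\varrho\le1\}$ of $X_\Sigma$. We claim that
\begin{equation}\label{fund}
(\Psi_\#T_\Sigma)(\omega)=\Vol(\Sigma).
\end{equation}
Triangulate $\Sigma$ smoothly, with ordered vertices and with simplices of diameter at most $\frac12$ in $B$. For each vertex $p$ choose $v(p)\in\mathcal V$ within distance $\frac14$. Then $b_{v(p)}>0$ on every simplex containing $p$. So on $\Sigma$ the map $\Psi$ is linearly homotopic in $\mathcal N$ to the simplicial map $p\mapsto e_{v(p)}$.

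The left side of \eqref{fund} is therefore the integral of $f^*d\mathrm{vol}$, where $f\colon\Sigma\to\Sigma$ sends each simplex to the geodesic simplex with vertices $\pi(v(p))$. By convexity of balls, $d(f(x),x)<4\rho$ for all $x$. Thus $f$ is homotopic to the identity, which proves \eqref{fund}.

\emph{Slicing the filling.} Choose $s\in(\frac12,1)$ such that $Z=-\langle W,\varrho,s\rangle$ is integral and $\M(Z)\le2\M(W)$. Then $T_\Sigma-Z=\partial(W\lfloor\{\varrho\le s\})$. On $\spt Z$ we have $\langle a,b(z)\rangle\ge\frac18$. By \eqref{lipprod}, the map
\[
\Theta(z,a)=\frac{(a_vb_v(z))_{v\in\mathcal V}}{\langle a,b(z)\rangle}\in\Delta_z
\]
is therefore $32$-Lipschitz on $\spt Z$. It is linearly homotopic to $\Psi$ in $\mathcal N$. With \eqref{fund} and \eqref{comass} we obtain
\[
\Vol(\Sigma)=(\Psi_\#Z)(\omega)=(\Theta_\#Z)(\omega)\le C\,32^k\M(Z)\le C\M(W).\qedhere
\]
\end{proof}

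\begin{proof}[Proof of Theorem \ref{example}]
In every dimension $k\ge2$ there are closed oriented hyperbolic manifolds of arbitrarily large volume whose injectivity radius is at least a positive constant, depending only on $k$, times the logarithm of the volume. Suitable congruence covers of a compact arithmetic manifold have this property \cite{BS,Mu}. So we can choose pairs $(\Sigma_j,\rho_j)$ as above such that every dimension $k\ge2$ occurs infinitely often, $\rho_j\to\infty$, and
\[
\log(2+\Vol(\Sigma_j))\le C_k\rho_j,\qquad k=\dim\Sigma_j.
\]
Let $X$ be the product of the spaces $X_{\Sigma_j}$, with their metrics divided by $\rho_j$, and give it the supremum metric. It is compact because the diameters of the factors tend to zero. Extending maps in each coordinate, Lemma~\ref{conn} shows that $X$ is Lipschitz $n$-connected for every $n$.

Through any given point of $X$ passes an isometric copy of the $j$-th factor, and this copy is a $1$-Lipschitz retract of $X$. Let $T_j$ be the copy of $T_{\Sigma_j}$ in it, and let $j$ run through the indices with $\dim\Sigma_j=k$. The supports of the $T_j$ shrink to the given point. By \eqref{massT} and Lemma~\ref{lower},
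\[
D_j=\frac{10}{\rho_j},\qquad\M(T_j)=\frac{\Vol(\Sigma_j)}{\rho_j^{2k}},\qquad
\Fill(T_j)\ge\frac{\Vol(\Sigma_j)}{C\rho_j^{k+1}}=\frac{\rho_j^k}{10C}\,D_j\M(T_j).
\]
The ratio $\M(T_j)/D_j^k=\Vol(\Sigma_j)/(10\rho_j)^k$ is at most $\Vol(\Sigma_j)$, which gives the stated lower bound. This ratio tends to infinity, since $\Sigma_j$ contains a hyperbolic ball of radius $20\rho_j$. Finally, $\Fill(T_j)/\M(T_j)\ge\rho_j^{k-1}/C\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}
1) Let $X_0$ be the tree formed by segments of lengths $a_j=1/\log(j+2)$, $j\ge1$, with one common endpoint. At the free endpoint $z_j$ of the $j$-th segment attach a round $(n+1)$-sphere $Z_j$ of radius $2^{-j}$. With the length metric this gives a compact space $X$.

The spheres $Z_j$ are Lipschitz $n$-connected with a common constant \cite{LS}. Let $m\le n$ and let $f\colon\partial I^{m+1}\to X$ be $L$-Lipschitz. To extend $f$ we may assume that its image lies in no single $Z_j$. The sets $U_j=f^{-1}(Z_j\setminus\{z_j\})$ are open, disjoint and proper. The map that equals $f$ on $\{0\}\times U_j$, and $z_j$ on $\{1\}\times U_j$ and on $I\times(\partial I^{m+1}\setminus U_j)$, is $CL$-Lipschitz.

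By \cite[Theorem 1.5]{LS}, a Lipschitz map from a closed subset of $I\times\partial I^{m+1}$ to a Lipschitz $m$-connected space extends to the whole of $I\times\partial I^{m+1}$, with a loss depending only on $m$ and the connectivity constant. The extensions into the $Z_j$ combine to a $CL$-Lipschitz homotopy from $f$ to a map into $X_0$, which we contract along geodesics. So $X$ is Lipschitz $n$-connected.

The sum $T$ of the fundamental cycles of the $Z_j$ lies in $\bI^c_{n+1}(X)$, and $\bI_{n+2}(X)=0$. If $T$ were homologous to $[c]$ for a Lipschitz chain $c$, then $T=[c]$. So $\im(c)$ would contain the $a_j$-separated points $z_1,\dots,z_j$, and $j\le C(c)\,a_j^{-(n+1)}$ for all $j$. This is false.

2) Join the intervals $[0,j]$, $j\ge1$, at $0$, where the $j$-th interval has the metric $\min\{|s-t|,1/j\}$. At its other end attach a Riemannian $(n+1)$-ball $Z_j$ of diameter at most $1/j$, volume at least $1$ and boundary volume at most $2^{-j}$. A small ball with many short thin fingers will do. With the glued metric the resulting space $X$ is compact. Away from $0$ it is locally bi-Lipschitz to a polyhedron.

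A Lipschitz simplex or sphere has bounded image in the length metric of $X$, so it meets only finitely many $Z_j$. Contracting these balls and then sliding along the intervals gives a Lipschitz null-homotopy. If the image lies in $B_\varepsilon(0)$, the homotopy stays in $B_{2\varepsilon}(0)$. This proves the statement about spheres. The same homotopy, applied to the image of a cycle, gives $H^L_n(X)=0$.

The current $T=\sum_j\partial[Z_j]$ is a cycle in $\bI^c_n(X)$. Suppose that $T=\partial V$. The $1$-Lipschitz retraction $X\to Z_j$ that collapses the rest of $X$ to the attaching point sends $V$ to a filling of $\partial[Z_j]$. By the constancy theorem this filling is $[Z_j]$. Hence $\|V\|(Z_j)\ge1$ for every $j$, which contradicts $\M(V)<\infty$. \qed

\end{document}
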